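\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ve}{\varepsilon}

\title[DDVV-type inequality and Gursky-type inequality]
{DDVV-type inequality for exterior forms and Gursky-type inequality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $3\leq p\leq n-3$ we find the best constant with which the norm of the Weyl tensor controls the Weyl term of the Weitzenb\"ock formula on $p$-forms. This amounts to a DDVV-type inequality for the skew-symmetric matrices obtained by contracting a form. It gives the optimal version of Gursky's conformal gap theorem, previously known in dimensions $4$ and $6$, in every even dimension $n\geq6$. It also gives a sharp curvature pinching theorem for rational homology spheres, whose extremal metrics for $n\geq7$ are modelled on the Clifford minimal hypersurfaces.
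\end{abstract}
\maketitle

\section{Introduction}
Let $(M^n,g)$ be a closed connected oriented Riemannian manifold with scalar curvature $R$, trace-free Ricci tensor $Z$ and Weyl tensor $W$. In an orthonormal frame we put $|Z|^2=\sum Z_{ij}^2$ and $|W|^2=\frac14\sum W_{ijkl}^2$, and we write $\|\cdot\|_r$ for the $L^r$ norm. The Yamabe constant is
\[
Y=\inf_{f\neq0}\ \|f\|_{\frac{2n}{n-2}}^{-2}\int_M\Big(\frac{4(n-1)}{n-2}|df|^2+Rf^2\Big),
\]
and $g$ is a \emph{Yamabe minimizer} if $f=1$ attains the infimum. For $n=4$, Gursky \cite{Gu1,Gu2} proved that $Y>0$ and $b_2(M)\neq0$ imply $\|W\|_2\geq Y/\sqrt{24}$, with equality for $\mathbb{CP}^2$. In every even dimension, $Y$, $\|W\|_{n/2}$ and the harmonic forms of middle degree are conformally invariant. This leads to the problem of finding the largest $c_n$ such that
\begin{equation}\label{problem}
Y>0,\quad b_{n/2}(M)\neq0\quad\Longrightarrow\quad\|W\|_{n/2}\geq c_nY.
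\end{equation}

Bour and Carron \cite{BC} proved that $c_6=1/\sqrt{40}$. For $n\geq8$ they obtained a lower bound for $c_n$ of order $\binom{n}{n/2}^{-1/2}$. They also treated the other degrees $p\neq\frac{n\pm1}2$, where $Z$ enters as well. For $3\leq p\leq n/2$ their inequalities are never attained unless $(n,p)=(6,3)$, and to our knowledge the optimal ones have remained unknown. We determine them here. In particular,
\[
c_n=\frac1{\sqrt{2(n-1)(n-2)}}\qquad\text{for all even }n\geq6.
\]

In outline, our argument resembles the scheme that Ge \cite{Ge} applied to the integrability tensor of a Riemannian submersion. There one regards a tensor as a family of skew-symmetric matrices, proves an optimal quartic inequality through the Gram operator of the family, and inserts it into a Bochner formula. Our tensor is a $p$-form $\omega$ on $\mathbb R^n$. Throughout the paper,
\[
q:=n-p,\qquad A:=\frac{p(p-1)q(q-1)}{2(n-1)(n-2)}.
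\]
Each multi-index $r=(r_1<\dots<r_{p-2})$ gives a skew-symmetric matrix $B_r$. These matrices and their Gram operator $\Gamma$ on $\Lambda^2\mathbb R^n$ are defined by
\[
(B_r)_{ij}:=\omega(e_i,e_j,e_{r_1},\dots,e_{r_{p-2}}),\qquad
\Gamma_{ijkl}:=\sum_r(B_r)_{ij}(B_r)_{kl}.
\]
We set $\Gamma=0$ if $p=1$, and $\gamma_{ij}:=\langle\iota_{e_i}\omega,\iota_{e_j}\omega\rangle$. The curvature term $\mathcal N$ of the Weitzenb\"ock formula $dd^*+d^*d=\nabla^*\nabla+\mathcal N$ is then given by
\begin{equation}\label{weitz}
\langle\mathcal N\omega,\omega\rangle=\frac{pq}{n(n-1)}R|\omega|^2+\frac{q-p}{n-2}\langle Z,\gamma\rangle-2\langle W,\Gamma\rangle
\end{equation}
(cf. \cite[Section 2.2]{BC}). So the algebraic task is to bound $\langle W,\Gamma\rangle$.

For a $p$-plane $P\subset\mathbb R^n$, let $\vol_P$ be a unit volume form of $P$. Let $\Pi_P$ be the orthogonal projection of $\Lambda^2\mathbb R^n$ onto $\Lambda^2P$, and $W_P$ its Weyl part.

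\begin{thm}\label{thm1}
Let $3\leq p\leq q$. Every algebraic Weyl tensor $W$ and every $p$-form $\omega$ on $\mathbb R^n$ satisfy
\[
\langle W,\Gamma\rangle^2\leq A\,|W|^2|\omega|^4.
\]
For nonzero $W$ and $\omega$, equality holds exactly when there is a $p$-plane $P$ such that $W$ is a multiple of $W_P$ and
\begin{itemize}
\item[(i)] $\omega$ is a multiple of $\vol_P$, if $p<q$;
\item[(ii)] $\omega$ is a linear combination of $\vol_P$ and $\vol_{P^\perp}$, if $p=q$.
\end{itemize}
\end{thm}

By Lemma \ref{lem1} below, the inequality is equivalent to the following one of DDVV type, in which matrices carry the Frobenius norm:
\[
\sum_{r,s}\Big(2\langle B_r,B_s\rangle^2-\big|[B_r,B_s]\big|^2\Big)+\frac{2(n-8)}{n-2}\Big|\sum_rB_r^2\Big|^2
\leq\frac{6(q-p)}{p(p-1)(n-2)}\Big(\sum_r|B_r|^2\Big)^2.
\]
It bounds the commutators from below, whereas the inequality of \cite{Ge} bounds them from above, and it needs a separate proof.

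In many-body theory $\Gamma$ is known as the two-body density matrix of $\omega$. Christiansen \cite{Ch} proved $|\Gamma|\leq\frac{\sqrt5}2p|\omega|^2$, which gives Theorem \ref{thm1} with a larger constant of the right order. We use his anticommutator identity, an idea that goes back to Bell \cite{Be}. For $p=q$, the inequality of Theorem \ref{thm1} can also be deduced from the bound of Hastings and O'Donnell \cite{HO} for quartic elements of a Clifford algebra. That bound does not give the sharp constant in the other degrees, and we do not use it.

We now state the geometric results. The first solves (\ref{problem}). We write $N^m(\kappa)$ for the simply connected space form of dimension $m$ and curvature $\kappa$.

\begin{thm}\label{thm2}
Let $n=2p\geq6$, $Y>0$ and $b_p(M)\neq0$. Then
\[
\|W\|_{n/2}\geq\frac{Y}{\sqrt{2(n-1)(n-2)}}.
\]
Equality holds exactly when $g$ is conformal to a Yamabe minimizer that is locally isometric to a product $N^p(\kappa_1)\times N^p(\kappa_2)$. In particular, it holds for $S^p(1)\times S^p(1)$.
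\end{thm}

To treat all degrees we introduce the functions
\begin{align*}
\Theta&:=\Big(2(n-1)(n-2)|W|^2+n(n-1)|Z|^2\Big)^{1/2},\\
\Theta_p&:=\frac{n(n-1)}{pq}\Big(2\sqrt A\,|W|+\frac{q-p}{n-2}\sqrt{\frac{pq}n}\,|Z|\Big),\qquad 3\leq p\leq q.
\end{align*}
We call $g$ \emph{locally Clifford of type $p$} if a constant multiple of $g$ is locally isometric to $S^p(\sqrt{p/n})\times S^q(\sqrt{q/n})$. These products are the extremal hypersurfaces for the Simons inequality in the unit sphere \cite{CdK}.

\begin{thm}\label{thm3}
Let $n\geq6$ and $Y>0$, and suppose that $b_p(M)\neq0$ for some $1\leq p\leq n/2$.
\begin{itemize}
\item[(i)] If $2p\neq n-1$, then $\|\Theta\|_{n/2}\geq Y$.
\item[(ii)] If $2p\neq n-1$ and $p\geq3$, then $\|\Theta_p\|_{n/2}\geq Y$.
\item[(iii)] If $R>0$, then $\max_M(\Theta-R)\geq0$.
\end{itemize}
Concerning equality, we have the following.
\begin{itemize}
\item[(a)] For $n\geq7$, equality holds in (i) exactly when $g$ is a Yamabe minimizer and is locally Clifford of type $p$.
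\item[(b)] Equality holds in (ii) for the Einstein product metric on $S^p\times S^q$.
\item[(c)] For $n\geq7$, equality holds in (iii) exactly when $g$ is locally Clifford of type $p$.
\end{itemize}
\end{thm}

By Poincar\'e duality, a manifold of dimension $n\geq6$ is therefore a rational homology sphere if $R>0$ and
\[
2(n-1)(n-2)|W|^2+n(n-1)|Z|^2<R^2.
\]
For even $n\geq6$, the integral condition $\|\Theta\|_{n/2}<Y$ gives the same conclusion.

\begin{rem}
The pointwise statement is sharp in all degrees at once, since every Clifford product has $\Theta=R$. In the integral statement neither coefficient of $\Theta$ can be lowered. Indeed, $S^{n/2}(1)\times S^{n/2}(1)$ has $Z=0$, the Clifford product with $p=1$ has $W=0$, and both are Yamabe minimizers \cite{Ob,Sc}. The restriction $n\geq7$ in (a) and (c) is necessary, because $\mathbb{CP}^3$ also has $\Theta=R$.
\end{rem}

\begin{rem}
The trace-free part $\Rm_0$ of the curvature operator satisfies $|\Rm_0|^2=|W|^2+\frac1{n-2}|Z|^2$, so $\Theta^2\leq n(n-1)(n-2)|\Rm_0|^2$. For even $n\geq6$, the condition
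\[
\|\Rm_0\|_{n/2}<\frac{Y}{\sqrt{n(n-1)(n-2)}}
\]
thus forces $M$ to be a rational homology sphere. For a four-dimensional Yamabe minimizer this is the hypothesis of the sphere theorem of Chang, Gursky and Yang \cite{CGY}, the integral version of Margerin's theorem \cite{Ma}. In higher dimensions, the pointwise theorem of Huisken \cite{Hu} allows $|W|/R$ of order $n^{-2}$ and determines the diffeomorphism type. The vanishing theorem of Petersen and Wink \cite{PW}, expressed through norms, allows order $n^{-3/2}$. Theorem \ref{thm3} allows the optimal order $n^{-1}$.
\end{rem}

Two questions are left open. If $2p=n-1$ and $R\geq0$, our argument gives (i) and (ii) only with $Y$ replaced by $\frac{n(n-2)}{(n-1)^2}Y$, and we do not know whether this factor can be removed. One may also ask whether $\|\Theta\|_{n/2}<Y$ forces $M$ to be diffeomorphic to a spherical space form.

\section{DDVV-type inequality for exterior forms}
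\subsection{Notation and preparatory lemmas}
We write $\Lambda^m=\Lambda^m\mathbb R^n$ and take the monomials $e_{i_1}\wedge\dots\wedge e_{i_m}$, $i_1<\dots<i_m$, to be orthonormal. Let $\ve_i$ be exterior multiplication by $e_i$, and let $\iota_i=\ve_i^*$. The $\ve_i$ anticommute with each other, so do the $\iota_i$, and on $\Lambda^m$ we have
\begin{equation}\label{car}
\iota_i\ve_j+\ve_j\iota_i=\delta_{ij},\qquad\sum_i\ve_i\iota_i=m,\qquad\sum_i\iota_i\ve_i=n-m.
\end{equation}

For a symmetric operator $K$ on $\Lambda^2$, put $K_{ijkl}=\langle K(e_i\wedge e_j),e_k\wedge e_l\rangle$ and $(\Ric K)_{ik}=\sum_jK_{ijkj}$. The inner product is $\langle K,K'\rangle=\frac14\sum K_{ijkl}K'_{ijkl}$. A symmetric matrix $S$ induces the operator $\widehat S(x\wedge y)=Sx\wedge y+x\wedge Sy$. Recall the orthogonal decomposition
\[
K=\widehat S+K^W+K^\wedge,\qquad K^\wedge_{ijkl}=\tfrac13(K_{ijkl}+K_{iklj}+K_{iljk}),
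\]
where $K^W$ is an algebraic Weyl tensor. The first Bianchi identity for $K$ means that $K^\wedge=0$. The part $K^0:=K^W+K^\wedge$ satisfies $\Ric K^0=0$ and
\begin{equation}\label{K0}
|K^0|^2=|K|^2-\frac{|\Ric K|^2}{n-2}+\frac{(\tr\Ric K)^2}{2(n-1)(n-2)}.
\end{equation}
Let $\pi_P$ be the orthogonal projection onto $P$. Then $\Pi_{P^\perp}-\Pi_P=\widehat S$ with $S=\frac12I-\pi_P$, so $W_{P^\perp}=W_P$.

From now on $|\omega|=1$ in this section, unless stated otherwise. We have
\[
\Gamma_{ijkl}=\langle\iota_j\iota_i\omega,\iota_l\iota_k\omega\rangle,\qquad
|\Gamma|^2=\frac14\sum_{r,s}\langle B_r,B_s\rangle^2,\qquad
\Ric\Gamma=-\sum_rB_r^2=(p-1)\gamma.
\]
By (\ref{car}), $0\leq\gamma\leq I$ and $\tr\gamma=p$. Hence
\[
D:=p-|\gamma|^2\geq0.
\]
Moreover, $D=0$ exactly when $\gamma=\pi_P$ for a $p$-plane $P$, that is, when $\omega=\pm\vol_P$. In that case $\Gamma=\Pi_P$.

\begin{lem}\label{lem1}
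For $2\leq p\leq n-2$,
\begin{equation}\label{G0}
|\Gamma^0|^2=A+|\Gamma|^2-\frac{p-1}2|\gamma|^2-\frac{(p-1)(q-p)}{2(n-2)}D,
\end{equation}
\begin{equation}\label{GW}
\begin{split}
12\big(|\Gamma^W|^2-A\big)={}&\sum_{r,s}\Big(2\langle B_r,B_s\rangle^2-\big|[B_r,B_s]\big|^2\Big)\\
&+\frac{2(n-8)}{n-2}\Big|\sum_rB_r^2\Big|^2-\frac{6p(p-1)(q-p)}{n-2}.
\end{split}
\end{equation}
In particular $|W_P|^2=A$, and for $p=2$ we have $|\Gamma^W|^2=A-\frac{n-8}{6(n-2)}D$.
\end{lem}
\begin{proof}
Since $q(q-1)-p(p-1)=(n-1)(q-p)$, formula (\ref{K0}) reads
\[
|\Gamma^0|^2=|\Gamma|^2-\frac{(p-1)^2}{n-2}|\gamma|^2+A-\frac{p(p-1)(q-p)}{2(n-2)}.
\]
This is (\ref{G0}), because $2(p-1)=(n-2)-(q-p)$. Next,
\begin{align*}
12|\Gamma^\wedge|^2=12\langle\Gamma^\wedge,\Gamma\rangle
&=\sum_{r,s}\Big(\langle B_r,B_s\rangle^2-2\tr(B_rB_sB_rB_s)\Big)\\
&=\sum_{r,s}\Big(\langle B_r,B_s\rangle^2+\big|[B_r,B_s]\big|^2\Big)-2\Big|\sum_rB_r^2\Big|^2.
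\end{align*}
Now $|\Gamma^W|^2=|\Gamma^0|^2-|\Gamma^\wedge|^2$ gives (\ref{GW}). Taking $\omega=\vol_P$ in (\ref{G0}) gives $|W_P|^2=A$. For $p=2$ there is a single matrix $B$, with $|B|^2=2$ and $|B^2|^2=2-D$.
\end{proof}

We also need skew-symmetric matrices $F=(F_{ij})$ whose entries are forms. For such a matrix put
\[
|F|^2:=\sum_{i,j}|F_{ij}|^2,\qquad F_i:=\sum_j\ve_jF_{ij},\qquad F_0:=\sum_i\ve_iF_i.
\]
We call $F$ \emph{primitive} if $F_1=\dots=F_n=0$. Let $F^\circ$ be the orthogonal projection of $F$ onto the primitive matrices.

\begin{lem}\label{lem2}
If the entries of $F$ lie in $\Lambda^m$ with $m\geq1$, then
\[
|F^\circ|^2=|F|^2-\frac2m\sum_{i=1}^n|F_i|^2+\frac{|F_0|^2}{m(m+1)}.
\]
\end{lem}
\begin{proof}
Put
\[
C_{ij}=F_{ij}-\frac1m(\iota_jF_i-\iota_iF_j)+\frac1{m(m+1)}\iota_j\iota_iF_0.
\]
By (\ref{car}),
\[
\sum_j\ve_j(\iota_jF_i-\iota_iF_j)=mF_i+\iota_iF_0,\qquad\sum_j\ve_j\iota_j\iota_iF_0=(m+1)\iota_iF_0,
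\]
so $C$ is primitive. Since $\iota_j^*=\ve_j$, the matrix $F-C$ is orthogonal to every primitive matrix. Thus $C=F^\circ$, and $|C|^2=\langle C,F\rangle$ gives the formula.
\end{proof}

Now let $3\leq p\leq n-3$, and let $K$ be any symmetric operator on $\Lambda^2$ with $\Ric K=0$. The Bianchi identity is not assumed. Define operators on the exterior algebra by
\begin{gather*}
U_{ijk}=\sum_lK_{ijkl}\iota_l,\qquad L_{ij}=\frac12\sum_{k,l}K_{ijkl}\iota_l\iota_k,\qquad X_{ik}=\sum_j\ve_jU_{ijk},\\
T_i=\sum_j\ve_jL_{ij},\qquad H=\frac12\sum_i\ve_iT_i.
\end{gather*}
Then $X_{ik}^*=X_{ki}$, $H^*=H$ and $\langle H\omega,\omega\rangle=\langle K,\Gamma\rangle$. Summing over all indices, put
\begin{gather*}
u=\frac12\sum|U_{ijk}\omega|^2,\qquad v=\sum|L_{ij}\omega|^2,\qquad\tau=\sum|T_i\omega|^2,\\
\chi=\sum|X_{ik}\omega|^2,\qquad\theta=4|H\omega|^2.
\end{gather*}
Define $u',v',\tau'$ in the same way from the adjoints $U_{ijk}^*$, $L_{ij}^*$, $T_i^*$. The third identity in the next lemma is a form of the anticommutator identity of \cite{Ch}.

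\begin{lem}\label{lem3}
We have
\[
u+u'=2|K|^2,\qquad u-u'=v-v',\qquad\tau+\tau'=\chi+v-u.
\]
Replacing $\omega$ by the $q$-form $*\omega$ exchanges $(u,v,\tau)$ with $(u',v',\tau')$ and fixes $\chi$ and $\theta$.
\end{lem}
\begin{proof}
The first identity follows from (\ref{car}). Since $[\iota_k,L_{ih}^*]=U_{ihk}^*$, we have
\[
[L_{ij},L_{ih}^*]=\frac12\sum_k\big(U_{ijk}U_{ihk}^*-U_{ihk}^*U_{ijk}\big)
=\sum_kU_{ijk}U_{ihk}^*-\frac12\sum_{k,l}K_{ijkl}K_{ihkl}.
\]
Taking $h=j$ and summing over $i,j$ gives the second identity. Next, $\ve_j$ commutes with $L_{ih}^*$ and $\iota_h$ commutes with $L_{ij}$. Therefore
\begin{align*}
T_i^*T_i+T_iT_i^*&=\sum_jL_{ij}^*L_{ij}+\sum_{j,h}\ve_j[L_{ij},L_{ih}^*]\iota_h\\
&=\sum_jL_{ij}^*L_{ij}+\sum_kX_{ik}X_{ik}^*-\frac12\sum_{k,l}U_{kli}^*U_{kli},
\end{align*}
where the last term uses $K_{ijkl}=K_{klij}$. Summing over $i$ gives the third identity.

Define an orthogonal map $J$ of the exterior algebra by
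\[
J(\ve_{i_1}\cdots\ve_{i_m}1)=\iota_{i_1}\cdots\iota_{i_m}(e_1\wedge\dots\wedge e_n).
\]
It equals $\pm*$ in each degree, and conjugation by $J$ exchanges $\ve_i$ and $\iota_i$. Inside each of our five operators the factors may be anticommuted freely, since the resulting contractions of $K$ vanish. Hence conjugation by $J$ sends $U,L,X,T,H$ to $U^*,-L^*,-X^*,-T^*,H$, respectively. This proves the last assertion.
\end{proof}

By (\ref{car}),
\begin{equation}\label{sigma}
\sigma:=\sum_i\Big|T_i\omega-\frac2p\iota_iH\omega\Big|^2=\tau-\frac\theta p.
\end{equation}
The matrix $F=(L_{ij}\omega)$ has entries in $\Lambda^{p-2}$, with $F_i=T_i\omega$ and $F_0=2H\omega$. Put $C:=F^\circ$ and $\rho:=|C|^2$. Lemma \ref{lem2} and (\ref{sigma}) give
\begin{equation}\label{rho}
v=\frac\theta{p(p-1)}+\frac{2\sigma}{p-2}+\rho.
\end{equation}
Finally, put
\[
x:=u-\frac\theta{p(p-1)}-\frac\theta{pq}.
\]
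Let $\sigma',\rho',x'$ be the corresponding numbers for $*\omega$, so that $p$ and $q$ change roles. Note that $\sigma,\sigma',\rho,\rho'\geq0$.

\begin{lem}\label{lem4}
We have
\[
x\geq\frac{p-4}{(p-2)^2}\,\sigma+\frac{\sigma'}p+\frac{2p-q-4}{(p-2)(q+2)}\,\rho.
\]
The same holds after exchanging $p$ with $q$ and primed with unprimed letters.
\end{lem}
\begin{proof}
For each $k$ consider the skew-symmetric matrix $F^k=(U_{ijk}\omega)_{ij}$, with entries in $\Lambda^{p-1}$. It has $F^k_i=X_{ik}\omega$ and $F^k_0=2T_k^*\omega$. By Lemma \ref{lem2},
\begin{equation}\label{Fk}
\sum_k|(F^k)^\circ|^2=2u-\frac{2\chi}{p-1}+\frac{4\tau'}{p(p-1)}.
\end{equation}
The matrices $C^k=(\ve_kC_{ij})_{ij}$ are primitive, and $\sum_k|C^k|^2=(q+2)\rho$. Since $\sum_k\iota_kU_{ijk}=-2L_{ij}$, we have
\[
\sum_k\langle(F^k)^\circ,C^k\rangle=\sum_k\langle F^k,C^k\rangle=-2\langle F,C\rangle=-2\rho.
\]
By the Cauchy--Schwarz inequality, (\ref{Fk}) is at least $4\rho/(q+2)$. We multiply by $(p-1)/2$ and eliminate $\chi$ by Lemma \ref{lem3} to obtain
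\[
(p-2)u\geq\tau-v+\frac{p-2}p\,\tau'+\frac{2(p-1)}{q+2}\,\rho.
\]
From (\ref{sigma}) and (\ref{rho}),
\[
\tau-v=\frac{(p-2)\theta}{p(p-1)}+\frac{p-4}{p-2}\,\sigma-\rho,\qquad\tau'=\frac\theta q+\sigma'.
\]
Substituting and dividing by $p-2$ proves the inequality. Its counterpart follows by applying it to $*\omega$.
\end{proof}

A skew-symmetric matrix $B$ acts on forms by the derivation $B\cdot\omega=\sum B_{ij}\ve_i\iota_j\omega$. The last lemma is needed for the equality case. It is a special case of the orthogonal Pl\"ucker relations conjectured in \cite{FP} and established by Nagy \cite{Na}. We include a short proof, whose first step is the usual first-variation argument for calibrations \cite{HL}.

\begin{lem}\label{lem5}
Let $p=q\geq3$. If $B_r\cdot\omega=0$ for all $r$, then $\omega$ is a linear combination of $\vol_P$ and $\vol_{P^\perp}$ for some $p$-plane $P$.
\end{lem}
\begin{proof}
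The span of the $B_r$ consists of all contractions of $\omega$ by elements of $\Lambda^{p-2}$, so the hypothesis does not depend on the basis. Choose $e_1,\dots,e_p$ to maximize $\omega$ among orthonormal $p$-frames, and let $P$ be their span. Rescale $\omega$ so that the maximum is $1$. For $y_1,\dots,y_p\in P^\perp$ and $t\in\mathbb R$,
\begin{equation}\label{comass}
\omega(e_1+ty_1,\dots,e_p+ty_p)\leq\prod_i\big(1+t^2|y_i|^2\big)^{1/2}.
\end{equation}
For distinct $i,j\leq p$, let $\phi_{ij}$ be the skew-symmetric matrix such that $y^t\phi_{ij}z$ is obtained from $\omega(e_1,\dots,e_p)$ by replacing $e_i$ with $y$ and $e_j$ with $z$. The terms of first order in (\ref{comass}) must vanish. Hence, with respect to $P\oplus P^\perp$,
\[
\phi_{ij}=\operatorname{diag}(E_{ij}-E_{ji},\,\psi_{ij}),
\]
where the $E_{ij}$ are the matrix units. Put $\psi_{ii}=0$. The block matrix $\Psi=(\psi_{ij})$ is symmetric and has trace zero. The terms of second order in (\ref{comass}) give $\sum y_i^t\psi_{ij}y_j\leq\sum|y_i|^2$, that is, $\Psi\leq I$.

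The rotations $\exp(t\phi_{ij})$ preserve $\omega$ and $P$. They therefore preserve the space of contractions of $\omega$ by $\Lambda^{p-2}P$, which is spanned by the $\phi_{kl}$. So this space is closed under commutators. Comparing the blocks on $P$, we find $[\psi_{ij},\psi_{jk}]=\psi_{ik}$ for distinct $i,j,k$. As the $\psi_{ij}$ are skew-symmetric,
\[
\tr\Psi^3=\frac12\sum_{i,j,k\ \mathrm{distinct}}\tr\big([\psi_{ij},\psi_{jk}]\psi_{ki}\big)=\frac{p-2}2\tr\Psi^2.
\]
If $p\geq4$, then $\tr\big(\Psi^2(I-\Psi)\big)\leq0$. So every eigenvalue of $\Psi$ is $0$ or $1$, and $\tr\Psi=0$ gives $\Psi=0$. If $p=3$ and $\Psi\neq0$, then $E_{ij}-E_{ji}\mapsto\psi_{ij}$ is an automorphism of $\mathfrak{so}(3)$. Hence $\psi_{ij}=E_{ij}-E_{ji}$ in some orthonormal basis $y_1,y_2,y_3$ of $P^\perp$. Then $\sum y_i^t\psi_{ij}y_j=6>3$, a contradiction.

Thus $\Psi=0$, and $\omega$ is invariant under $SO(P)$. Since $\Lambda^kP$ has no nonzero invariant vector for $0<k<p$, the lemma follows.
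\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We have $\langle W,\Gamma\rangle=\langle W,\Gamma^0\rangle$. So the inequality will follow from
\begin{equation}\label{goal}
|\Gamma^0|^2\leq A\qquad\text{for }3\leq p\leq q.
\end{equation}
If $p=3$, then $\langle B_r,B_s\rangle=2\gamma_{rs}$ and hence $|\Gamma|=|\gamma|$. In this case (\ref{goal}) follows from (\ref{G0}).

Let $4\leq p\leq q$, and let $K$ be as above. By Lemma \ref{lem3} and (\ref{rho}),
\begin{equation}\label{xx}
x+x'=2|K|^2-\frac\theta{2A},\qquad x-x'=\frac{2\sigma}{p-2}+\rho-\frac{2\sigma'}{q-2}-\rho'.
\end{equation}
We combine the estimates for $\omega$ and $*\omega$ with the weight
\[
t:=\frac1{p-1}-\frac1{q-1}=\frac{q-p}{(p-1)(q-1)}\in\Big[0,\frac13\Big).
\]
Lemma \ref{lem4} and the second formula in (\ref{xx}) give
\[
x+x'=(1-t)x+(1+t)x'+t(x-x')\geq a_1\sigma+a_2\sigma'+a_3\rho+a_4\rho',
\]
where
\begin{align*}
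a_1&=(1-t)\frac{p-4}{(p-2)^2}+\frac{1+t}q+\frac{2t}{p-2},\\
a_2&=(1+t)\frac{q-4}{(q-2)^2}+\frac{1-t}p-\frac{2t}{q-2},\\
a_3&=\frac{(1-t)(2p-q-4)}{(p-2)(q+2)}+t=\frac1{(p-2)(q+2)}\Big(p-4+\frac{q-p}{q-1}\Big),\\
a_4&=\frac{(1+t)(2q-p-4)}{(q-2)(p+2)}-t=\frac1{(q-2)(p+2)}\Big(p-4+\frac{(p-2)(q-p)}{p-1}\Big).
\end{align*}
Clearly $a_1,a_3,a_4\geq0$. If $p=q$, then $t=0$ and $a_2>0$. If $p<q$, then again $a_2>0$, because
\[
\frac{2t}{q-2}\leq\frac2{(p-1)(q-1)}\leq\frac2{3p}<\frac{1-t}p.
\]
Hence $x+x'\geq0$, which by (\ref{xx}) means $|H\omega|^2\leq A|K|^2$. Taking $K=\Gamma^0$, we get
\[
|\Gamma^0|^2=\langle H\omega,\omega\rangle\leq\sqrt A\,|\Gamma^0|.
\]
This proves (\ref{goal}).

Suppose now that equality holds in Theorem \ref{thm1} with $W\neq0$. Then $|\Gamma^0|^2=A$ and $\Gamma^0$ is a multiple of $W$. In particular, $\Gamma$ satisfies the first Bianchi identity, so $\Gamma_{ijkl}-\Gamma_{ikjl}=-\Gamma_{jkil}$. As in \cite{GM}, this gives
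\begin{align*}
\sum_r|B_r\cdot\omega|^2&=\sum\Gamma_{ijkl}\langle\ve_j\iota_i\ve_k\iota_l\omega,\omega\rangle\\
&=\langle\Ric\Gamma,\gamma\rangle+\frac12\sum\Gamma_{jkil}\langle\ve_j\ve_k\iota_i\iota_l\omega,\omega\rangle
=(p-1)|\gamma|^2-2|\Gamma|^2.
\end{align*}
Thus (\ref{G0}) becomes
\[
\sum_r|B_r\cdot\omega|^2+\frac{(p-1)(q-p)}{n-2}D=0.
\]
If $p<q$, then $D=0$, so $\omega=\pm\vol_P$ and $\Gamma^0=W_P$. If $p=q$, Lemma \ref{lem5} gives $\omega=\cos\alpha\,\vol_P+\sin\alpha\,\vol_{P^\perp}$. Since $p\geq3$, we then have $\Gamma=\cos^2\alpha\,\Pi_P+\sin^2\alpha\,\Pi_{P^\perp}$, and again $\Gamma^0=W_P$. Conversely, these forms give equality for every multiple of $W_P$, because $|W_P|^2=A$. \hfill$\Box$

\section{Gursky-type inequality in higher dimensions}
In this section $n\geq6$ and $1\leq p\leq q$. We denote the curvature operator by $\Rm$, and the trace-free part of a symmetric matrix $S$ by $S^0$.

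\subsection{The Weitzenb\"ock curvature}
We begin with the models. The product $N^p(\kappa_1)\times N^q(\kappa_2)$ has $\Rm=\kappa_1\Pi_P+\kappa_2\Pi_{P^\perp}$, and therefore
\begin{equation}\label{model}
\begin{gathered}
W=(\kappa_1+\kappa_2)W_P,\qquad Z=\big((p-1)\kappa_1-(q-1)\kappa_2\big)\pi_P^0,\\
R=p(p-1)\kappa_1+q(q-1)\kappa_2.
\end{gathered}
\end{equation}
Here $|W_P|^2=A$ and $|\pi_P^0|^2=pq/n$. Substitution shows that $\Theta_p=R$ in each of the following cases:
\begin{equation}\label{cases}
p=q,\ \ \kappa_1+\kappa_2\geq0;\qquad\qquad 3\leq p<q,\ \ -\kappa_2\leq\kappa_1\leq\frac{q-1}{p-1}\kappa_2.
\end{equation}
We shall also use the identity
\begin{equation}\label{pq}
n^2(p-1)(q-1)+(n-1)(q-p)^2=(n-2)^2pq.
\end{equation}
For the Clifford product, where $\kappa_1=n/p$ and $\kappa_2=n/q$, it gives $\Theta=n(n-2)=R$.

\begin{lem}\label{lem6}
Let $V=\Theta$, or let $p\geq3$ and $V=\Theta_p$. Then every $p$-form satisfies
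\begin{equation}\label{point}
\langle\mathcal N\omega,\omega\rangle\geq\frac{pq}{n(n-1)}(R-V)|\omega|^2.
\end{equation}
Suppose that equality holds for a unit form $\omega$ at a point where $V>0$.
\begin{itemize}
\item[(i)] If $p=q$ and $V=\Theta_p$, then $\Gamma^0=W_P$ and $W=wW_P$ for some $p$-plane $P$ and some $w>0$.
\item[(ii)] If $n\geq7$ and $V=\Theta$, then
\begin{equation}\label{cliff}
\Rm=\frac{wq}n\,\Pi_P+\frac{wp}n\,\Pi_{P^\perp}+\kappa_0\Id
\end{equation}
for some $w>0$ and $\kappa_0\in\mathbb R$. Here $\gamma=\pi_P$ if $p<q$, and $\Gamma^0=W_P$ if $p=q$.
\end{itemize}
\end{lem}
\begin{proof}
Let $|\omega|=1$, so that $|\gamma^0|^2=\frac{pq}n-D$. The assertions about $\Theta_p$ follow at once from (\ref{weitz}) and Theorem \ref{thm1}.

For $V=\Theta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
2\langle W,\Gamma^W\rangle-\frac{q-p}{n-2}\langle Z,\gamma^0\rangle\leq\nu\,\Theta,
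\end{equation}
where
\[
\nu^2:=\frac{2|\Gamma^W|^2}{(n-1)(n-2)}+\frac{(q-p)^2|\gamma^0|^2}{n(n-1)(n-2)^2}.
\]
Put $\nu_0=\frac{pq}{n(n-1)}$. If $D=0$, which is always so for $p=1$, then $\nu=\nu_0$ by (\ref{pq}). For $p\geq3$, (\ref{goal}) gives $\nu\leq\nu_0$. For $p=2$, Lemma \ref{lem1} gives
\[
\nu_0^2-\nu^2=\frac{n(n-8)+3(n-4)^2}{3n(n-1)(n-2)^2}\,D=\frac{4(n-6)}{3n(n-1)(n-2)}\,D\geq0.
\]
This proves (\ref{point}).

In the situation of (ii) we have $\nu=\nu_0$. If $p<q$, this forces $D=0$. If $p=q$, it forces $|\Gamma^W|^2=A$, and the equality case of Theorem \ref{thm1} applies. In both cases we obtain the plane $P$, and $\Gamma^W=W_P$. Equality in (\ref{CS}) now means that
\[
W=wW_P,\qquad Z=-\frac{q-p}n\,w\,\pi_P^0
\]
for some $w>0$. By (\ref{model}), this is (\ref{cliff}).
\end{proof}

\begin{rem}\label{remP}
If $p<q$, the plane $P$ is the range of $\gamma$. If $p=q$, the positive eigenspace of $W_P$ is $\Lambda^2P\oplus\Lambda^2P^\perp$, and this determines the unordered pair $\{P,P^\perp\}$. So $P\mapsto W_P$ is then a double covering of an $O(n)$-orbit. Consequently, if (i) or (ii) holds everywhere for a smooth unit form $\omega$, then $P$ is locally a smooth distribution. It is parallel if $\omega$ is parallel.
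\end{rem}

\subsection{Integral inequalities}
The passage from (\ref{point}) to the Yamabe constant follows Bour and Carron \cite{BC}. We give the details because the equality case is needed. We use two known facts.
\begin{itemize}
\item A closed and coclosed $p$-form with $p\leq q$ satisfies the refined Kato inequality \cite{CGH}
\begin{equation}\label{kato}
|\nabla\omega|^2\geq\frac{q+1}q\big|d|\omega|\big|^2\qquad\text{wherever }\omega\neq0.
\end{equation}
\item The infimum defining $Y$ may be taken over $H^1(M)$, and every nonnegative minimizer is smooth and positive \cite{LP}.
\end{itemize}

\begin{lem}\label{lem7}
Let $\omega\not\equiv0$ be a harmonic $p$-form and let $V$ be as in Lemma \ref{lem6}. Then $f:=|\omega|^{(q-1)/q}$ lies in $H^1(M)$, and
\begin{equation}\label{simons}
\int_M(V-R)f^2\geq\frac{n(n-1)}{p(q-1)}\int_M|df|^2.
\end{equation}
If $q\neq p+1$, then $\|V\|_{n/2}\geq Y$. If moreover $\|V\|_{n/2}=Y>0$, then:
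\begin{itemize}
\item[(1)] $f$ is smooth and positive, and $V$ is a positive constant multiple of $f^{4/(n-2)}$;
\item[(2)] equality holds everywhere in (\ref{point});
\item[(3)] if $q-p\geq3$, then $f$ is constant;
\item[(4)] if $f$ is constant, then $\omega$ is parallel and $g$ is a Yamabe minimizer.
\end{itemize}
\end{lem}
\begin{proof}
For $\delta>0$ put $h=(|\omega|^2+\delta)^{1/2}$, $\beta=\frac{q-1}q$ and $f_\delta=h^\beta$. By (\ref{kato}), $|\nabla\omega|^2\geq\frac{q+1}q|dh|^2$ on all of $M$. The Bochner formula $\frac12\Delta|\omega|^2=|\nabla\omega|^2+\langle\mathcal N\omega,\omega\rangle$ and (\ref{point}) give
\begin{equation}\label{boch}
\begin{split}
f_\delta\Delta f_\delta&=\beta h^{2\beta-2}\Big(|\nabla\omega|^2-\frac{q+1}q|dh|^2+\langle\mathcal N\omega,\omega\rangle\Big)\\
&\geq\frac{p(q-1)}{n(n-1)}(R-V)h^{2\beta-2}|\omega|^2.
\end{split}
\end{equation}
Integration shows that $f_\delta$ stays bounded in $H^1$ as $\delta\to0$. Since $f_\delta\to f$ uniformly, we get $f\in H^1$. Weak lower semicontinuity and dominated convergence then give (\ref{simons}).

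Since $n(n-2)-4p(q-1)=(q-p)(q-p-2)$, the number
\[
\lambda:=\frac{n(n-1)}{p(q-1)}-\frac{4(n-1)}{n-2}
\]
is nonnegative for $q\neq p+1$ and positive for $q-p\geq3$. By the definition of $Y$, (\ref{simons}) and H\"older's inequality,
\[
Y\|f\|^2_{\frac{2n}{n-2}}+\lambda\int_M|df|^2\leq\int_MVf^2\leq\|V\|_{n/2}\|f\|^2_{\frac{2n}{n-2}}.
\]
Hence $\|V\|_{n/2}\geq Y$.

If $\|V\|_{n/2}=Y>0$, every step is an equality. Then $f$ attains $Y$, H\"older's inequality is an equality, and $\lambda\int|df|^2=0$. This gives (1) and (3). Since $\omega$ now has no zeros, we may take $\delta=0$ in (\ref{boch}). Equality in (\ref{simons}) then forces equality everywhere in both (\ref{point}) and (\ref{kato}). This gives (2) and (4).
\end{proof}

By Hodge theory, Lemma \ref{lem7} proves (i) and (ii) of Theorem \ref{thm3}, and (\ref{simons}) with $V=\Theta$ proves (iii). For $p=q$ we have $\Theta_p=\sqrt{2(n-1)(n-2)}\,|W|$, so the inequality of Theorem \ref{thm2} is proved as well. For $q=p+1$, the coefficient in (\ref{simons}) equals $\frac{n(n-2)}{(n-1)^2}\cdot\frac{4(n-1)}{n-2}$. When $R\geq0$, this gives the weaker bound mentioned at the end of the introduction.

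\subsection{Equality cases}
A Yamabe minimizer with $Y>0$ has constant scalar curvature and $\|R\|_{n/2}=Y$. Closed Einstein manifolds are Yamabe minimizers, by Obata's theorem and the solution of the Yamabe problem \cite{Ob,LP}. Together with (\ref{cases}) and the identity $\Theta=R$ for Clifford products, this shows that all the metrics listed in Theorems \ref{thm2} and \ref{thm3} give equality. In particular, (b) holds. It remains to prove that the other stated conditions are necessary.

\medskip
\noindent\textbf{Theorem \ref{thm2}.}
Assume equality, and let $\omega\not\equiv0$ be a harmonic $p$-form. By Lemma \ref{lem7}(1), $\omega$ has no zeros. Replace $g$ by $|\omega|^{2/p}g$. The equality persists, $\omega$ is still harmonic, and now $|\omega|=1$. By Lemma \ref{lem7}, $g$ is a Yamabe minimizer, $\omega$ is parallel, and Lemma \ref{lem6}(i) applies at every point. By Remark \ref{remP}, $g$ is locally a product whose factors are tangent to $P$ and $P^\perp$.

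Since $W=wW_P$, we can write $\Rm=w\Pi_P+\widehat S$ with $S$ symmetric. The curvature operator of a product vanishes on $P\wedge P^\perp$, so
\[
Sy\wedge z+y\wedge Sz=0\qquad\text{for all }y\in P,\ z\in P^\perp.
\]
Wedging with $y$ and varying $z$ shows that every $y\in P$ is an eigenvector of $S$. The same holds for every $z\in P^\perp$, and hence $S=\mu(\pi_P-\pi_{P^\perp})$ for some $\mu$. Thus $\Rm=(w+2\mu)\Pi_P-2\mu\Pi_{P^\perp}$. Both factors have dimension at least $3$, so they have constant curvature by Schur's lemma.

\medskip
\noindent\textbf{Theorem \ref{thm3}(c).}
Assume $\Theta\leq R$, and let $\omega\not\equiv0$ be a harmonic $p$-form. The integrated Bochner formula and (\ref{point}) show that $\omega$ is parallel, that $\Theta=R>0$, and that (\ref{point}) is an equality. So (\ref{cliff}) holds everywhere, and $P$ is locally parallel. Then $g$ is locally a product, and the mixed sectional curvature $\kappa_0$ vanishes. By Schur's lemma on the second factor, $w$ is constant. Hence $g$ is locally isometric to $N^p(wq/n)\times N^q(wp/n)$, which is locally Clifford of type $p$.

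\medskip
\noindent\textbf{Theorem \ref{thm3}(a).}
Assume $\|\Theta\|_{n/2}=Y$, and let $\omega$ and $f$ be as in Lemma \ref{lem7}. Then (\ref{cliff}) holds everywhere with $w>0$, and $P$ is locally smooth. It suffices to show that $f$ is constant. Indeed, $g$ is then a Yamabe minimizer and $\omega$ is parallel, and we conclude as in (c).

If $p\leq2$, then $q-p\geq3$ and Lemma \ref{lem7}(3) applies. Let $p\geq3$, and put $\kappa_1=wq/n$ and $\kappa_2=wp/n$. Choose a local orthonormal frame adapted to $P\oplus P^\perp$. The forms $e_j\wedge e_k$ diagonalize $\Rm$. The eigenvalue $\kappa_{jk}$ is $\kappa_0+\kappa_1$ on $\Lambda^2P$, $\kappa_0$ on $P\wedge P^\perp$, and $\kappa_0+\kappa_2$ on $\Lambda^2P^\perp$.

Fix $e_i\in P$ and put $\eta_j=\langle\nabla_{e_j}e_j,e_i\rangle$. For distinct $i,j,k$, the second Bianchi identity $\nabla_i\Rm_{jkjk}+\nabla_j\Rm_{kijk}+\nabla_k\Rm_{ijjk}=0$ (no summation) reads
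\[
e_i(\kappa_{jk})=(\kappa_{jk}-\kappa_{ik})\eta_j+(\kappa_{jk}-\kappa_{ij})\eta_k.
\]
Since $p,q\geq3$, each of the following three cases occurs:
\begin{align*}
e_i(\kappa_0+\kappa_1)&=0&&(e_j,e_k\in P),\\
e_i(\kappa_0)&=-\kappa_1\eta_k&&(e_j\in P,\ e_k\in P^\perp),\\
e_i(\kappa_0+\kappa_2)&=\kappa_2(\eta_j+\eta_k)&&(e_j,e_k\in P^\perp).
\end{align*}
The first two equations show that $\eta_k=\eta:=e_i(\log w)$ for every $e_k\in P^\perp$. The third then becomes $(\kappa_2-\kappa_1)\eta=2\kappa_2\eta$. As $\kappa_1+\kappa_2=w>0$, we get $\eta=0$. The same argument applies to $e_i\in P^\perp$. So $w$ is constant, hence so is $\Theta$, and $f$ is constant by Lemma \ref{lem7}(1).

This completes the proofs of Theorems \ref{thm2} and \ref{thm3}.\hfill$\Box$

\end{document}
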